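\documentclass[12pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{Mthm}{Main Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{lemA}{Lemma A}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newcommand{\p}{\partial}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ve}{\varepsilon}
\newcommand{\step}[1]{\medskip\noindent\underline{#1}\par\nopagebreak\smallskip}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sym}{sym}

\begin{document}

\title[Frobenius manifolds and algebra-valued hierarchies]
{Frobenius manifolds and integrable systems with values in Jordan, alternative and associative algebras}
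\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The hierarchy of a Frobenius manifold remains integrable when its fields take values in a commutative associative algebra. In this paper all finite-dimensional unital algebras with this property are determined, for every irreducible semisimple Frobenius manifold. No identities are assumed on the algebra, and no ansatz is made for the algebra-valued flows.

Up to a rescaling of the commutator, the admissible algebras are the Jordan algebras in type $A_1$, the alternative algebras in type $A_2$, the associative algebras for the other Hurwitz spaces of genus zero, and the commutative associative algebras in all remaining cases. Thus a Dubrovin--Zhang hierarchy has a matrix version exactly when its Frobenius manifold has, up to a Legendre transformation, a rational superpotential. In particular the Drinfeld--Sokolov hierarchies of types $D$ and $E$ have none.
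\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Boussinesq system, written as
\begin{equation}\label{bsq}
U_t=2V_x-U_{xx}\,,\qquad V_t=V_{xx}-\tfrac23\left(U_{xxx}+UU_x-UV+VU\right),
\end{equation}
has a hierarchy of symmetries when $U$ and $V$ are matrices. We shall see that it still has one when they are octonions. We shall also see that over a unital Jordan algebra which is not associative there is no way of writing the Boussinesq flows so that they commute, although the KdV hierarchy exists over every Jordan algebra \cite{Sv}. These two hierarchies belong to the Frobenius manifolds of types $A_2$ and $A_1$. The aim of this paper is to find, for every irreducible semisimple Frobenius manifold $\M$, the algebras in which the fields of its hierarchy may take values.

Strachan and Zuo \cite{SZ} showed that a commutative Frobenius algebra $\A$ can always be used, and identified the resulting dispersionless system with the principal hierarchy of $\M\otimes\A$. They ended with two problems. The first was whether other algebra-valued systems, such as the Jordan KdV equations, fit into the theory of Frobenius manifolds. The second was to find a theory which includes non-commutative systems such as the matrix KdV equation. Both are answered here for semisimple $\M$, local flows and algebras with a unity.

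Let $\A$ be a finite-dimensional complex algebra with unity, subject to no identities. An \emph{$\A$-valued version} of a hierarchy is a family of flows, written in terms of the product of $\A$, which commute and which reduce to the given flows on scalar fields (Definition \ref{version}). Any terms which vanish on scalars may be added, and infinite series are allowed. Put
\[
a\circ b=\tfrac12(ab+ba)\,,\qquad a\times b=\tfrac12(ab-ba)\,.
\]
A formula may use any of the products $a\circ b+\kappa\,a\times b$, $\kappa\in\C$, so the answer must be given in terms of the resulting algebras $\A_\kappa$, the \emph{mutations} of $\A$. Call $\M$ \emph{rational} if it is a Legendre transform of a Hurwitz space of rational functions, and \emph{of type $A_m$} if these functions are the polynomials of degree $m+1$.

\begin{Mthm}{\rm(Theorem \ref{main})}
Let $\M$ be an irreducible semisimple Frobenius manifold. Its Dubrovin--Zhang hierarchy has an $\A$-valued version if and only if some mutation of $\A$ lies in the following class $\mathcal V(\M)$:
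\[
\begin{array}{l|l}
\M&\mathcal V(\M)\\ \hline
\text{type }A_1&\text{Jordan algebras}\\
\text{type }A_2&\text{alternative algebras}\\
\text{any other rational manifold}&\text{associative algebras}\\
\text{not rational}&\text{commutative associative algebras}
\end{array}
\]
\end{Mthm}

\noindent Thus matrices may be used exactly for rational $\M$, and octonions exactly in types $A_1$ and $A_2$. For the orbit space of an irreducible Coxeter group other than $A_m$, and for the quantum cohomology of $\mathbb P^d$ with $d\geq2$, one cannot go beyond the setting of \cite{SZ}. The obstruction is not removed by changing the dispersive terms.

\begin{Mthm}{\rm(Theorem \ref{nec})}
Let $\M$ be as above, with $\dim\M\geq2$. If any deformation of its principal hierarchy with no viscosity and non-zero third-order dispersion has an $\A$-valued version, then some mutation of $\A$ lies in $\mathcal V(\M)$.
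\end{Mthm}

Earlier classifications of algebra-valued equations fix the number of fields and the shape of the equation. The first line of the table is essentially due to Svinolupov \cite{Sv}. Equations on associative algebras were classified in \cite{OS,OW,AS,NW}, and octonionic equations of KdV type were studied in \cite{RSV,ALW}. Matrix Gelfand--Dickey and Toda equations are classical. The table itself has a precedent in Lie theory: the Lie algebras graded by the root systems $A_1$, $A_2$, $A_m$ $(m\geq3)$ and $D$, $E$ are coordinatised by the same four classes of algebras \cite{BM}. That theory is used below only to construct examples. A general Frobenius manifold has no root system, and no Lax pair or Hamiltonian structure is assumed.

The paper is arranged as follows. Section \ref{s2} contains the definitions. In Section \ref{s3} the flows are linearised about a slowly varying, almost scalar, solution. The resulting compatibility conditions force $\A$ to have an alternative mutation. In Section \ref{s4} the same conditions give, unless $\circ$ is associative, a L\"owner system in the sense of Gibbons and Tsarev \cite{GT}, and the unity and Euler fields turn this into a rational superpotential. The hierarchies are constructed in Section \ref{s5}. The necessity statement for $\dim\M=1$ is proved in the Appendix.

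\section{Frobenius manifolds and algebra-valued hierarchies}\label{s2}

\subsection{Semisimple Frobenius manifolds}

We recall some facts from \cite{Du}. Let $m=\dim\M$, let $r^1,\ldots,r^m$ be canonical coordinates and put $\p_i=\p/\p r^i$. The unity, Euler field and metric are $e=\sum\p_i$, $E=\sum r^i\p_i$ and $\sum\psi_i^2(dr^i)^2$. The rotation coefficients $\gamma_{ij}=\p_j\psi_i/\psi_j$, $i\neq j$, are symmetric and satisfy
\begin{equation}\label{DE}
\p_l\gamma_{ij}=\gamma_{il}\gamma_{lj}\quad(l\neq i,j)\,,\qquad e(\gamma_{ij})=0\,,\qquad E(\gamma_{ij})=-\gamma_{ij}\,.
\end{equation}
Where the $r^i$ are distinct, a solution of \eqref{DE} is determined by its value at one point. Frobenius manifolds with the same rotation coefficients are Legendre transforms of each other.

By the first equation in \eqref{DE}, the relation `$i=j$ or $\gamma_{ij}\not\equiv0$' is transitive. We assume that $\M$ is \emph{irreducible}, that is, not locally a product. Then no $\gamma_{ij}$ vanishes identically. Fix any point $o$ at which the $r^i$ are distinct and all $\gamma_{ij}\neq0$, and let $\OO$ be the ring of formal power series at $o$. The functions
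\[
\Gamma_{ij}=\gamma_{ij}\,\psi_j/\psi_i
\]
are invertible in $\OO$.

\begin{ex}\label{hur}
Let $\lambda(p)$ be a rational function which, away from its poles, has exactly $m$ critical points $p_i$, all simple and with distinct critical values. The values $r^i=\lambda(p_i)$ are local coordinates on the Hurwitz space of functions with the same pole orders. If $p=\infty$ is a pole and $p$ is suitably normalised, $\psi_i^2=1/\lambda''(p_i)$ defines the Frobenius structure with primary differential $dp$. In any affine coordinate in which the $p_i$ are finite,
\begin{equation}\label{rot}
\gamma_{ij}=\frac{h_ih_j}{(p_i-p_j)^2}\,,\qquad h_i^2=\frac1{\lambda''(p_i)}\,.
\end{equation}
\end{ex}

So $\M$ is rational if its rotation coefficients are given by \eqref{rot}, and is of type $A_m$ if moreover $\lambda$ has a single pole. Every $\M$ with $m=1$ is of type $A_1$. For $m=2$ one has
\begin{equation}\label{mu}
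\gamma_{12}^2=-\mu^2/(r^1-r^2)^2
\end{equation}
with a constant $\mu\neq0$. Formula \eqref{rot} gives $\mu^2=1/36$ for cubic polynomials and $\mu^2=1/4$ for $\lambda=p+a+b/p$.

\subsection{Dispersive hierarchies}

The linear span of the principal hierarchy consists of flows $r^i_t=v^i(r)\,r^i_x$, which we label by their velocities $v$. These satisfy
\begin{equation}\label{tsarev}
\p_jv^i=\Gamma_{ij}\,(v^j-v^i)\,,\qquad i\neq j\,.
\end{equation}
The primary flows realise all values of $v(o)\in\C^m$. The first descendant of the unity, normalised at $o$, is a flow $v_*$ with $v_*^i=r^i-r^i(o)$ up to quadratic terms.

A \emph{deformation} is a family of commuting flows, linear in $v$,
\[
D_v\,r^i=v^i\,r^i_x+\sum_{d\geq2}\ve^{d-1}K^i_{v,d}\,,
\]
where $K^i_{v,d}$ is a differential polynomial over $\OO$ with $d$ derivatives in each term. The parameter $\ve$ may be set to $1$, and restored by rescaling $x$ and the times. The flows are then formal series in the fields $u^i=r^i-r^i(o)$ and their derivatives $u^i_n=\p_x^nu^i$.

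Linearise about a constant solution $r$ and write $k$ for $\ve\p_x$. Then $\ve D_v$ becomes a matrix $H^0_v(r,k)=k\,{\rm diag}(v^i)+O(k^2)$. These matrices commute, and for some $v$ the $v^i(o)$ are distinct. They are therefore diagonalised by one matrix $T=I+O(k)$ over $\OO[[k]]$. Their eigenvalues $\omega^i_v(r,k)$ are the \emph{branches} of the dispersion relation.

\begin{de}
A deformation is \emph{dispersive} if $\omega^i_v=v^ik+c^i_vk^3+O(k^4)$ for all $i$ and $v$, and $c^i_{v_*}(o)\neq0$ for all $i$.
\end{de}

\begin{ex}\label{DZ}
The Dubrovin--Zhang hierarchy \cite{DZ} may be computed from the potential $F=\sum\ve^{2g-2}F_g(T^{i,d})$ of the cohomological field theory at $o$. By \cite{BPS} the second derivatives $\ve^2\p_v\p_wF$ are differential polynomials $\Omega_{vw}$ in the fields, the coefficient of $\ve^{2g}$ containing $2g$ derivatives. They are uniquely determined by $F$, and $D_{v'}\Omega_{vw}$ is symmetric in $v,v',w$. Modulo nonlinear terms and derivatives,
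\begin{equation}\label{Om}
\Omega_{vw}\equiv\sum_i(\psi_i^2v^iw^i)(o)\,u^i\,.
\end{equation}

This hierarchy is dispersive. Only even powers of $\ve$ occur, so each $\omega^i_v$ is odd in $k$. To find $c^i_{v_*}(o)$, multiply the classes of the theory of complex degree $n$ by $s^n$. This gives a family of theories, polynomial in $s$. For $s\neq0$ it amounts to the rescaling $T^{i,d}\mapsto s^{1-d}T^{i,d}$, $\ve^2\mapsto s^3\ve^2$, which fixes the linear third-order term of $D_{v_*}$. That term is therefore the same as at $s=0$, where the hierarchy consists of $m$ uncoupled KdV hierarchies.
\end{ex}

\subsection{$\A$-valued versions}

\begin{de}\label{version}
An \emph{$\A$-valued version} of a deformation is a family of formal series $\widehat K^i_v$, linear in $v$, in non-commuting and non-associating variables $u^j_n$, such that:
\begin{itemize}
\item[{\sl (i)}] $\widehat K^i_v$ becomes $D_vu^i$ when the fields are scalars;
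\item[{\sl (ii)}] the flows $u^i_t=\widehat K^i_v$ commute when the fields take values in $\A$.
\end{itemize}
\end{de}

\noindent Condition (ii) is an identity of formal series in the components of the fields. A polynomial or analytic version gives a formal one by expansion about the scalar constant solution $o$, so non-existence in the formal sense is the strongest statement.

\begin{lem}\label{inv}
{\rm(a)} An $\A_\kappa$-valued version gives an $\A$-valued version.

{\rm(b)} The existence of an $\A$-valued version is invariant under Miura transformations.

{\rm(c)} For Dubrovin--Zhang hierarchies it is invariant under Legendre transformations of $\M$.
\end{lem}

\begin{proof}
For (a), express the product of $\A_\kappa$ through that of $\A$. For (b), order and bracket the terms of the Miura transformation in any way. The result has an invertible linear part, and so has an inverse of the same kind.

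A Legendre transformation acts on the Dubrovin--Zhang hierarchy by taking a primary flow $D_v$, with all $v^i(o)\neq0$, as the new $x$-derivative, followed by a Miura transformation (\cite{Ya}, \cite[Theorem 4.6]{LQZ}). Let $\widehat D_v$ be the derivation defined by $\widehat K_v$, and give $u^i_n$ degree $n+1$. The substitution $u^i_n\mapsto\widehat D_v^{\,n}u^i$ does not lower degrees and has an invertible linear part, so it is invertible. Rewriting the series $\widehat K_w$ in the new variables proves (c).
\end{proof}

\section{The identities forced on the algebra}\label{s3}

In this section and the next, $m\geq2$ and we are given an $\A$-valued version of a dispersive deformation. Put $L_ac=a\circ c$ and $C_ac=a\times c$.

\subsection{The modulation equations}

The following is a multi-scale expansion, in the spirit of \cite{ZK}, of the statement that the flows commute.

\begin{prop}\label{mod}
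There exist $\beta_{jl}\in\OO$ and, for each branch $i$, Laurent series $S_j,B_j\in\OO((k))$ such that the operators
\[
\D_j=\p_j+S_j\p_k\,,\qquad P_j(a)=S_jL_a+B_jC_a
\]
satisfy, for all $j\neq l$ and $a,b\in\A$,
\begin{align}
\D_lP_j(a)&=\Gamma_{jl}P_j(a)+\Gamma_{lj}P_l(a)\,,\label{lin}\\
[P_j(a),P_l(b)]&=\beta_{jl}P_j(a\times b)+\beta_{lj}P_l(a\times b)\,.\label{quad}
\end{align}
Moreover, for some invertible $\rho\in\OO$ and all $j\neq i$,
\begin{equation}\label{exp}
S_i=\frac\rho k+O(1)\,,\quad B_i=O(k^{-1})\,,\quad S_j=\Gamma_{ij}k+O(k^2)\,,\quad B_j=\beta_{ij}+O(k)\,.
\end{equation}
\end{prop}

\begin{proof}
If $\A$ is commutative, all terms containing $\times$ are absent and we take $\beta_{jl}=B_j=0$.

\step{The background}

Restore $\ve$. Let $r$ evolve by the scalar flows and $u$ by the $\A$-valued flows, and define $\A$-valued fields $y^j$ by
\[
u^j=\bigl(r^j-r^j(o)\bigr)1+\ve y^j.
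\]
Multiples of $1$ commute and associate with everything. Hence the terms of $\widehat K_v$ of degrees $0$ and $1$ in $y$ are given by the scalar flow and its linearisation. The terms of degree $2$ without derivatives vanish on scalars, so they are combinations of the $y^j\times y^l$. Therefore
\begin{equation}\label{y}
D_vy^n=v^ny^n_x+r^n_x\sum_j(\p_jv^n)\,y^j+\sum_{j<l}a^{n}_{v,jl}\;y^j\times y^l+O(\ve)
\end{equation}
with $a^n_{v,jl}\in\OO$. The coefficient of $y^j_x\times y^l$ in $[D_v,D_w]y^n=0$ gives
\[
(v^j-v^n)\,a^n_{w,jl}=(w^j-w^n)\,a^n_{v,jl}\,.
\]
The coefficient of $y^j\times y^l_x$ gives the same equation with $v^l,w^l$ in place of $v^j,w^j$. If $n\notin\{j,l\}$, then $a^n_{v,jl}$ is proportional, as a function of $v$, to both $v^j-v^n$ and $v^l-v^n$, and so vanishes. The last sum in \eqref{y} thus has the form
\begin{equation}\label{beta}
\sum_{j\neq n}(v^j-v^n)\,\beta_{nj}\;y^j\times y^n.
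\end{equation}
This defines $\beta_{nj}$.

\step{The linearised flows}

Linearise the $\A$-valued flows about $u$, obtaining $\ve\phi_t=H_v\phi$. The symbol of $H_v$, in the variable $k=\ve\p_x$, is an $m\times m$ matrix $H^0_v+\ve H^1_v+\cdots$ with entries in ${\rm End}\,\A$. Here $H^0_v$ is the scalar matrix of Section \ref{s2}. Each entry of $H^1_v$ is the sum of a scalar which does not contain $y$ and a combination of the $L_{y^j}$ and $C_{y^j}$ with coefficients in $\OO[[k]]$. Since the flows commute,
\begin{equation}\label{zc}
\ve(D_vH_w-D_wH_v)+[H_w,H_v]=0\,,
\end{equation}
where symbols are composed by the rule $FG+\ve F_kG_x+\cdots$. A gauge transformation by $T(r,k)$ makes the $H^0_v$ diagonal and preserves the form of $H_v^1$.

Fix the branch $i$. Write $\omega_v=\omega^i_v$, use a prime for $\p_k$, and put
\[
\sigma^j_v=v^j-\omega_v'\,,\qquad\{F,G\}=F_kG_x-F_xG_k\,.
\]
At order $\ve$, the $(i,i)$ entry of \eqref{zc} is $D_v\omega_w-D_w\omega_v+\{\omega_w,\omega_v\}=0$. The coefficient of $r^j_x$ is $\sigma^j_v\,\p_j\omega_w=\sigma^j_w\,\p_j\omega_v$. For $j\neq i$ some $\sigma^j_v$ is invertible in $\OO[[k]]$, while $\sigma^i_{v_*}=-3c^i_{v_*}k^2+\cdots$ is invertible in $\OO((k))$. Hence
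\begin{equation}\label{S}
\p_j\omega_v=S_j\,\sigma^j_v
\end{equation}
with $S_j$ independent of $v$. This gives the expansions of $S_i$ and $S_j$ in \eqref{exp}, with $\rho=-\p_iv_*^i/3c^i_{v_*}$.

The off-diagonal entries at order $\ve$ show that $(H^1_v)_{jl}=(\omega^j_v-\omega^l_v)R_{jl}$ for $j\neq l$, with $R_{jl}$ independent of $v$. These entries therefore contribute nothing to the diagonal of $[H^1_w,H^1_v]$. Let $G_v$ be the part of $(H^1_v)_{ii}$ which contains $y$. At order $\ve^2$, the terms containing $y$ in the $(i,i)$ entry of \eqref{zc} are
\begin{equation}\label{second}
D_vG_w-D_wG_v+\{\omega_w,G_v\}+\{G_w,\omega_v\}+[G_w,G_v]=0\,,
\end{equation}
with $D_v,D_w$ taken at $\ve=0$.

\step{The three coefficients of \eqref{second}}

The coefficient of $y^j_x$ shows, as for \eqref{S}, that
\[
G_v=\sum_j\sigma^j_v\,P_j(y^j)\,,
\]
where $P_j(a)$ is a combination of $L_a$ and $C_a$ independent of $v$. A scalar $y^j$ merely shifts $r^j$, so $\sigma^j_vP_j(1)=\p_j\omega_v$. Thus the coefficient of $L_a$ is $S_j$, and we call the other coefficient $B_j$. At $k=0$ the operator $G_v$ comes from linearising \eqref{beta}, and equals $\sum_{j\neq i}(v^j-v^i)\beta_{ij}C_{y^j}$. This completes the proof of \eqref{exp}.

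For $j\neq l$ put $\Theta=\sigma^l_v\sigma^j_w-\sigma^l_w\sigma^j_v$. This is non-zero for suitable $v,w$: take two primary flows if $i\notin\{j,l\}$, and otherwise take $v_*$ and a primary flow. The coefficient of $r^l_xy^j$ in \eqref{second} is
\[
\sigma^l_v\,\D_l(\sigma^j_wP_j)+\sigma^l_w\,(\p_jv^l)P_l-(v\leftrightarrow w)=0\,.
\]
From \eqref{tsarev} and \eqref{S},
\[
\D_l\sigma^j_w=\Gamma_{jl}(\sigma^l_w-\sigma^j_w)-S_l'\,\sigma^l_w\,,\qquad\p_jv^l=\Gamma_{lj}(\sigma^j_v-\sigma^l_v)\,.
\]
So the equation reads $\Theta\,(\D_lP_j-\Gamma_{jl}P_j-\Gamma_{lj}P_l)=0$, which is \eqref{lin}. Finally, by \eqref{beta}, the terms of \eqref{second} which are bilinear in $y^j$ and $y^l$ are
\[
\Theta\,\Bigl(\beta_{jl}P_j(y^l\times y^j)-\beta_{lj}P_l(y^j\times y^l)+[P_j(y^j),P_l(y^l)]\Bigr)=0\,,
\]
which is \eqref{quad}.
\end{proof}

\subsection{Alternativity}

\begin{prop}\label{alt}
Suppose that $\circ$ is not associative. Then all $\beta_{jl}$ are invertible, and $\A_\kappa$ is alternative for some $\kappa\neq0$. Replace $\A$ by $\A_\kappa$. Then on each branch $i$ the series $B_i$ has no pole, and both of the families $\pi_j=\pi^\pm_j=B_j\pm S_j$ satisfy
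\begin{equation}\label{pi}
\pi_j\pi_l=\beta_{jl}\pi_j+\beta_{lj}\pi_l\,,\qquad\D_l\pi_j=\Gamma_{jl}\pi_j+\Gamma_{lj}\pi_l\qquad(j\neq l).
\end{equation}
If this alternative algebra is not associative, then in addition
\begin{equation}\label{oct}
S_jS_l+3B_jB_l=0\qquad(j\neq l).
\end{equation}
\end{prop}

\begin{proof}
We use the trilinear expressions
\begin{align*}
X&=a\circ(b\circ c)-b\circ(a\circ c)\,,\\
J&=a\times(b\times c)+b\times(c\times a)+c\times(a\times b)\,,\\
W&=(a\times b)\times c+\tfrac13J\,,\\
Y(a,b,c)&=a\times(b\circ c)-(a\times b)\circ c-b\circ(a\times c)\,.
\end{align*}
All four vanish when $c=1$. The expression $J$ is alternating, while $X$ and $W$ have zero cyclic sum. By hypothesis $X\not\equiv0$. If $\A$ were commutative, \eqref{quad} would read $S_jS_lX=0$, contradicting \eqref{exp}. So $\A$ is not commutative, and \eqref{lin} holds for the $S_j$ and the $B_j$ separately.

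Applying \eqref{quad} to $1$ gives
\begin{equation}\label{R1}
S_j(B_l-\beta_{jl})+S_l(B_j-\beta_{lj})=0\,.
\end{equation}
Put $N=\beta_{jl}B_j+\beta_{lj}B_l$. Applying \eqref{quad} to a general $c$, and using \eqref{R1}, gives
\begin{equation}\label{R2}
\begin{aligned}
S_jS_lX+(B_jB_l-N)W&+\tfrac13(2B_jB_l+N)J\\
&+B_jS_l\,Y(a,b,c)-S_jB_l\,Y(b,a,c)=0\,.
\end{aligned}
\end{equation}

Take $l=i$, and write $B_i=\tau\rho/k+\cdots$ and $B_j=\beta_{ij}+\chi k+\cdots$. The constant term of \eqref{R1} gives $\chi=-\tau\Gamma_{ij}$. The coefficient of $k^{-1}$ in $\D_iB_j=\Gamma_{ji}B_j+\Gamma_{ij}B_i$ gives $\chi=\tau\Gamma_{ij}$. Hence $\tau=\chi=0$.

The coefficient of $k^{-1}$ in \eqref{R2} now gives $\beta_{ij}Y=0$, so $Y$ does not contribute to the constant term. Taking the cyclic sum of the constant term shows that $J$ does not contribute either. What remains is
\[
\rho\,\Gamma_{ij}\,X=\beta_{ij}\beta_{ji}\,W\,.
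\]
Evaluate this at $o$. Since $X\not\equiv0$, both $\beta_{ij}$ and $\beta_{ji}$ are invertible, and $X=\kappa^2W$ for a constant $\kappa\neq0$. It follows also that $Y\equiv0$.

Replacing $\A$ by $\A_\kappa$ multiplies $\times$ by $\kappa$ and divides the $B_j$ and $\beta_{jl}$ by $\kappa$. After this $X=W$, and
\[
a(cb)-(ac)b=[L_a+C_a,L_b-C_b]\,c=X-W-\tfrac23J=-\tfrac23J\,.
\]
So $\A$ is alternative, and it is associative exactly when $J\equiv0$.

Finally, on taking the cyclic sum, \eqref{R2} splits into $S_jS_l+B_jB_l=N$ and $(2B_jB_l+N)J=0$. The first of these, with \eqref{R1} and \eqref{lin}, gives \eqref{pi}. The second gives \eqref{oct}.
\end{proof}

\section{The conditions forced on the Frobenius manifold}\label{s4}

Until Theorem \ref{nec} we keep the hypothesis and notation of Proposition \ref{alt}, and work on the branch $i=1$.

\subsection{A L\"owner system}

The series $z=1/\pi^+_1=k/\rho+\cdots$ may be used as a coordinate in place of $k$. From now on $\p_l$ is taken at fixed $z$, and a prime denotes $\p_z$.

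\begin{lem}\label{low}
The vector fields $\D_l$ commute. There are $p_l,h_l\in\OO$, with $h_l$ and $p_j-p_l$ $(j\neq l)$ invertible, such that
\[
\D_l=\p_l+f_l\,\p_z\,,\qquad f_l=\frac{h_l^2}{p_l-z}+(\text{a polynomial in $z$ of degree}\leq1)\,.
\]
For $j\neq l$,
\begin{equation}\label{GT}
\gamma_{jl}=\frac{h_jh_l}{(p_j-p_l)^2}\,,\qquad\p_lp_j=f_l(p_j)\,,\qquad\p_l\log h_j=f_l'(p_j)\,.
\end{equation}
\end{lem}

\begin{proof}
By \eqref{lin} we have $\D_lS_j=\D_jS_l$, so the $\D_l$ commute. The first equation of \eqref{pi}, with $l=1$, gives $\pi^+_j=\beta_{1j}/(1-\beta_{j1}z)$ for $j\neq1$. Thus for all $j$
\begin{equation}\label{pz}
\pi^+_j=\frac{g_j}{p_j-z}
\end{equation}
with $g_j$ invertible and $p_1=0$. The same equation for general $j,l$ gives $\beta_{jl}(p_l-p_j)=g_l$, so $p_l-p_j$ is invertible.

Solving the second equation of \eqref{pi} for $f_l=\D_lz$ gives
\[
f_l=\frac{(p_j-z)^2}{g_j}\left(\Gamma_{jl}\pi^+_j+\Gamma_{lj}\pi^+_l-\p_l\pi^+_j\right).
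\]
This is the sum of $\alpha_l/(p_l-z)$ and a polynomial of degree at most one, where
\[
\alpha_l=\gamma_{jl}\,(p_j-p_l)^2\,\frac{\psi_j\,g_l}{\psi_l\,g_j}\,.
\]
Since $\gamma_{jl}$ is symmetric, $\theta=\alpha_l\psi_l^2/g_l^2$ is independent of $l$. Put $h_l=\sqrt\theta\,g_l/\psi_l$. Then $h_l^2=\alpha_l$, and the first formula in \eqref{GT} holds. The other two state that $[\D_l,\D_j]$ has no double pole and no simple pole at $z=p_j$.
\end{proof}

\subsection{The superpotential}

\begin{prop}\label{rat}
The manifold $\M$ is rational. If \eqref{oct} holds on every branch, then $\M$ is of type $A_2$.
\end{prop}

\begin{proof}
The first statement needs separate arguments for $m\geq3$ and $m=2$.

\step{The case $m\geq3$}

We first lift $e$ and $E$ to symmetries of the L\"owner system. Let $(Z,\chi)$ be $(e,0)$ or $(E,1)$, so that $[Z,\p_l]=-\chi\p_l$. Put $x_j=Z(p_j)$ and $y_j=Z(\log h_j)+\chi/2$. By \eqref{DE} and \eqref{GT},
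\[
y_j+y_l=2\,\frac{x_j-x_l}{p_j-p_l}\,.
\]
Any polynomial $s(z)$ of degree at most two gives a solution $x_j=s(p_j)$, $y_j=s'(p_j)$ of this linear system. There are no others. Indeed, after subtracting such a solution we may assume that $x_1=x_2=y_1=0$. Then $y_2=0$, and for $j\geq3$ the equations $y_j=2x_j/(p_j-p_1)=2x_j/(p_j-p_2)$ force $x_j=y_j=0$.

Let $s$ be the polynomial belonging to $Z$, and put $\widehat Z=Z+s\,\p_z$. Then $[\widehat Z,\D_l]+\chi\D_l=g\,\p_z$, where
\[
g=Z(f_l)+\chi f_l+sf_l'-s'f_l-\p_ls\,.
\]
The conditions $s(p_l)=x_l$ and $s'(p_l)=y_l$ remove the pole at $p_l$, so $g$ is a polynomial of degree at most two. For $j\neq l$, \eqref{GT} gives
\[
g(p_j)=\bigl([Z,\p_l]+\chi\p_l\bigr)p_j=0\,,\qquad g'(p_j)=\bigl([Z,\p_l]+\chi\p_l\bigr)\log h_j=0\,.
\]
There are at least two such $j$, so $g=0$.

It follows that the vertical vector fields
\[
F\,\p_z=\widehat e-\sum_l\D_l\,,\qquad G\,\p_z=\widehat E-\sum_lr^l\D_l
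\]
commute with all the $\D_j$. On the Riemann sphere they are regular away from the points $p_l$. At $p_l$ the principal parts of $F$ and $G$ are $h_l^2/(z-p_l)$ and $r^lh_l^2/(z-p_l)$. The rational function $\lambda=G/F$ therefore satisfies $\D_j\lambda=0$ and $\lambda(p_j)=r^j$.

The function $F\lambda'=\widehat e(\lambda)$ is also annihilated by $\D_j$, and at $z=p_j$ it is regular with value $e(r^j)=1$. If $F\lambda'-1$ began with $a(z-p_j)^n$, where $n\geq1$, its image under $\D_j$ would begin with $-nh_j^2a(z-p_j)^{n-2}$. Hence $F\lambda'=1$.

So the zeros of $d\lambda=dz/F$ are exactly the $p_j$, and $\lambda''(p_j)=h_j^{-2}$. Now set $r=r(o)$. By \eqref{GT}, the rotation coefficients of $\M$ at $o$ are those of a Hurwitz space at the point $\lambda$. By \eqref{DE} they agree near $o$.

\step{The case $m=2$}

Use the coordinate $\zeta=(z-p_1)/(z-p_2)$. By \eqref{GT}, $\D_1$ is tangent to $\zeta=\infty$ and $\D_2$ to $\zeta=0$. So, with $\p_l$ now taken at fixed $\zeta$,
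\[
\D_1=\p_1+(a_1\zeta^{-1}+b_1+c_1\zeta)\p_\zeta\,,\qquad\D_2=\p_2+(a_2\zeta^3+b_2\zeta^2+c_2\zeta)\p_\zeta\,,
\]
where $a_l=(-1)^lh_l^2/(p_1-p_2)^2$. Put $\Delta=r^1-r^2$, so that $a_1a_2=\mu^2/\Delta^2$ by \eqref{mu}. The equation $[\D_1,\D_2]=0$ reads
\begin{equation}\label{five}
\begin{gathered}
\p_2a_1=2c_2a_1\,,\qquad\p_1a_2=-2c_1a_2\,,\qquad\p_2c_1-\p_1c_2=4a_1a_2+2b_1b_2\,,\\
\p_2b_1=c_2b_1+3a_1b_2\,,\qquad\p_1b_2=-c_1b_2-3a_2b_1\,.
\end{gathered}
\end{equation}
The first line gives $-2/\Delta^2=\p_1\p_2\log(a_1a_2)=-8a_1a_2-4b_1b_2$. Hence
\[
b_1b_2=\nu/\Delta^2\,,\qquad\nu=\tfrac12(1-4\mu^2)\,.
\]
Equations \eqref{five} also give $\p_2(b_1^2/a_1)=6b_1b_2=-\p_1(b_2^2/a_2)$. So $b_l^2/a_l=6\nu/\Delta+\varphi_l(r^l)$ for $l=1,2$. Multiplying these two equations,
\[
\bigl(6\nu+\Delta\,\varphi_1(r^1)\bigr)\bigl(6\nu+\Delta\,\varphi_2(r^2)\bigr)=\nu^2/\mu^2\,.
\]
Suppose that $\nu\neq0$. Fixing one variable shows that $\varphi_1$ and $\varphi_2$ are rational functions. The identity may then be restricted to $\Delta=0$, which gives $\mu^2=1/36$. Thus $\mu^2$ is $1/4$ or $1/36$, and $\M$ is rational.

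\step{The condition \eqref{oct}}

On a branch $i\notin\{j,l\}$ the constant term of \eqref{oct} would be $3\beta_{ij}\beta_{il}\neq0$. So $m=2$, and we must exclude $\nu=0$.

Put $\tilde z=1/\pi_1^-$. Since $\pi^-$ satisfies the same equations \eqref{pi} as $\pi^+$, it is given by \eqref{pz} with $\tilde z$ in place of $z$, and $\D_l\tilde z=f_l(\tilde z)$. Apply to $z$ and $\tilde z$ the affine transformation which makes $p_1=1$ and $p_2=-1$. This preserves the form of the $f_l$. Now $z=\tilde z=1$ at $k=0$, but $z\neq\tilde z$, and \eqref{oct} becomes
\begin{equation}\label{conic}
z^2+z\tilde z+\tilde z^2=3\,,\qquad\text{whence}\qquad z^3-3z=\tilde z^3-3\tilde z\,.
\end{equation}

Suppose that $\nu=0$. Then $b_1b_2=0$, and \eqref{five} gives $b_1=b_2=0$. The field $f_1\p_z=(a_1\zeta^{-1}+c_1\zeta)\p_\zeta$ vanishes at $z=\infty$, that is at $\zeta=1$. It therefore vanishes at $\zeta=-1$, as well as at $\zeta=\infty$. So $f_1$ is a non-zero multiple of $z(z+1)/(z-1)$. Applying $\D_1$ to the second equation in \eqref{conic} gives $z(z+1)^2=\tilde z(\tilde z+1)^2$. Dividing by $z-\tilde z$ and using the first equation, we obtain $z+\tilde z=-2$. This is false at $k=0$.
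\end{proof}

\begin{thm}\label{nec}
Let $m\geq2$. If a dispersive deformation of the principal hierarchy of $\M$ has an $\A$-valued version, then some mutation of $\A$ lies in $\mathcal V(\M)$.
\end{thm}

\begin{proof}
If $\circ$ is associative, then $\A_0\in\mathcal V(\M)$. Otherwise Propositions \ref{alt} and \ref{rat} show that $\M$ is rational and that some $\A_\kappa$ is alternative. They also show that $\A_\kappa$ is associative unless $\M$ is of type $A_2$.
\end{proof}

\section{Construction of the $\A$-valued hierarchies}\label{s5}

\subsection{Jordan and alternative algebras}

For the orbit spaces of types $A$, $D$ and $E$, the Dubrovin--Zhang hierarchy is Miura equivalent, after a rescaling, to the Drinfeld--Sokolov hierarchy \cite{DLZ,LWZ}. In types $A_1$ and $A_2$ we apply the Drinfeld--Sokolov construction to a larger Lie algebra.

Let $n=2$ and $\A$ be Jordan, or $n=3$ and $\A$ be alternative. By Tits' construction (see \cite{BM,ABG}), $\mathfrak g=(\mathfrak{sl}_n\otimes\A)\oplus{\rm Der}\,\A$ is a Lie algebra, in which ${\rm Der}\,\A$ is a subalgebra acting on the factor $\A$ and
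\begin{equation}\label{tits}
\begin{aligned}
[x\otimes a,y\otimes b]={}&[x,y]\otimes a\circ b+\Bigl(xy+yx-\tfrac2n\tr(xy)I\Bigr)\otimes a\times b\\
&+\tr(xy)\,d_{a,b}\,.
\end{aligned}
\end{equation}
For $n=2$, $d_{a,b}=2[L_a,L_b]$. For $n=3$, $d_{a,b}=\frac13([\ell_a,\ell_b]+[\ell_a,\varrho_b]+[\varrho_a,\varrho_b])$, where $\ell$ and $\varrho$ denote left and right multiplication.

\begin{prop}\label{ds}
In these two cases the Drinfeld--Sokolov hierarchy of $\mathfrak{sl}_n$ has a polynomial $\A$-valued version.
\end{prop}

\begin{proof}
Give $\mathfrak g$ the principal grading of $\mathfrak{sl}_n=\mathfrak{sl}_n\otimes1$, with ${\rm Der}\,\A$ in degree zero, and give a spectral parameter $\lambda$ degree $-n$. Put $f=\sum E_{j+1,j}$ and $\Lambda=f+\lambda E_{1n}$, and consider
\[
\mathcal L=\p_x+\Lambda+q\,,\qquad q\in\mathfrak g_{\geq0}\,.
\]
As an $\mathfrak{sl}_n$-module, $\mathfrak g$ is a sum of adjoint and trivial modules. Hence $\mathfrak g((\lambda^{-1}))$ is the direct sum of the kernel and the image of $\ad\Lambda$, and the powers $\Lambda^s$ with $n\nmid s$ are central in the kernel. Moreover $\ad f$ is injective on $\mathfrak g_{>0}$, and $[E_{1n},\mathfrak g_{>0}]=0$.

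These are the only properties used in the construction of \cite{DS,GHM}, which runs as follows. One finds, degree by degree, a series $R$ of positive degree with $e^{\ad R}\mathcal L-\p_x\in\ker\ad\Lambda$. Then $M_s=e^{-\ad R}\Lambda^s$ commutes with $\mathcal L$. The flows
\begin{equation}\label{lax}
\p_{t_s}\mathcal L=[(M_s)_+,\mathcal L]=[E_{1n},{\rm res}_\lambda M_s]\,,
\end{equation}
where $+$ denotes the polynomial part in $\lambda$, satisfy $\p_{t_s}M_{s'}=[(M_s)_+,M_{s'}]$ and therefore commute. They descend to the quotient by the gauge group $\exp\mathfrak g_{>0}$. Each gauge orbit contains a unique element
\[
q=d+\sum_{j=1}^{n-1}N^j\otimes u^j\,,\qquad d\in{\rm Der}\,\A\,,\quad N=\sum E_{j,j+1}\,.
\]

Now $[\mathfrak{sl}_n,\mathfrak g]\subset\mathfrak{sl}_n\otimes\A$. So the component of $q$ in ${\rm Der}\,\A$ is changed neither by gauge transformations nor by \eqref{lax}, and we may set $d=0$. Every step consists of linear algebra in $\mathfrak{sl}_n$ and the bracket \eqref{tits}. The resulting flows of the $u^j$ are thus non-associative differential polynomials. For scalar fields the construction is the usual one for $\mathfrak{sl}_n$.
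\end{proof}

\begin{ex}
For $n=3$ the fields have weights $2$ and $3$, so the flow $t_2$ is quadratic. It is then determined by its form for matrices, which is \eqref{bsq} after a linear change of variables. Thus \eqref{bsq} has a commuting hierarchy over every alternative $\A$. For the octonions $\mathfrak g$ is of type $E_6$.
\end{ex}

\subsection{Associative algebras}

Let $\M$ be a Hurwitz space with primary differential $dp$, as in Example \ref{hur}. The only feature of its hierarchy that we need is the KP equation. Much finer Hirota equations for these manifolds were obtained recently in \cite{CLS}.

\begin{lem}\label{kp}
The Dubrovin--Zhang hierarchy of $\M$ contains flows $v_1,v_2,v_3$ with $v_1^i(o)\neq0$ and $v^i_n(o)=n\,p_i^{n-1}v^i_1(o)$, such that $U=\Omega_{v_1v_1}$ and $D_n=D_{v_n}$ satisfy, at $\ve=1$,
\begin{equation}\label{KP}
(4D_1D_3-D_1^4-3D_2^2)\,U=6D_1^2(U^2)\,.
\end{equation}
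Here the $p_i$ are the critical points of the function $\lambda$ at $o$.
\end{lem}

\begin{proof}
We combine two theorems on the topological recursion for the curve $x=\lambda(p)$, $y=p$. By \cite[Theorem 3]{DNOPS}, its stable differentials are obtained from the correlators of the potential $F$ by attaching a differential $V^i_d$ to the variable $T^{i,d}$, where $i$ labels the normalised idempotents at $o$. Up to non-zero constants, $V^i_0=dp/(p-p_i)^2$ and $V^i_{d+1}=d(V^i_d/d\lambda)$. By \cite[Theorem 1.1]{ABDKS}, the expansions of these differentials in $\xi=1/p$ define a KP tau-function. In other words, if $V^i_d=\sum_{n\geq1}c^{i,d}_n\xi^{n-1}d\xi$, then $\exp F$ becomes a KP tau-function under the substitution
\[
T^{i,d}=\ve\sum_nc^{i,d}_nt_n\,.
\]

Since $\lambda$ has a pole at $\infty$, we have $c^{i,d}_n=0$ for $d\geq n$. So $\sum c_n^{i,d}\p/\p T^{i,d}$ is a flow $v_n$ of the hierarchy. Only the terms with $d=0$ contribute to $v_n(o)$, and $c^{i,0}_n=np_i^{n-1}c^{i,0}_1$ with $c_1^{i,0}\neq0$.

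Equation \eqref{KP} is the KP equation, so it holds after the substitution. In each genus and degree, the difference of its two sides is a polynomial in finitely many $T^{i,d}$. The $V^i_d$ are linearly independent, so the substitution is injective on such polynomials. Hence \eqref{KP} holds for all $T$, and therefore as an identity of differential polynomials.
\end{proof}

We shall write the scalar hierarchy in terms of the multi-soliton series of the KP equation, and then use the same series without symmetrising it. This series is familiar from the trace method \cite{Ro,Pa,DMH}. The point to be proved is that its $x$-derivatives generate a free algebra which is closed under all the flows.

\step{Notation}

Let $\Sigma$ be the disjoint union of $m$ formal discs, with points $\xi=(i,k)$. Put $\bar\xi=(i,-k)$ and $o_i=(i,0)$. A function on $\Sigma^n$ is a family, indexed by $(i_1,\ldots,i_n)$, of quotients of power series in $k_1,\ldots,k_n$. It is \emph{regular} if all of these are power series. Let $\mathcal F$ be the associative algebra of sequences $F=(F_n)_{n\geq1}$ of functions on $\Sigma^n$, with product
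\[
(FG)_n=\sum_{0<s<n}F_s(\xi_1,\ldots,\xi_s)\,G_{n-s}(\xi_{s+1},\ldots,\xi_n)\,.
\]
Averaging over permutations defines a homomorphism $\sym$ from $\mathcal F$ onto the commutative algebra $\mathcal F^{\rm s}$ of symmetric sequences, with the symmetrised product. Each flow defines an odd function $\omega_v(\xi)=\omega^i_v(o,k)$. Let $\delta_v$ be the derivation of $\mathcal F$ or $\mathcal F^{\rm s}$ which multiplies $F_n$ by $\sum_l\omega_v(\xi_l)$. We write $\delta_x$ when $\omega_v=k$, and $\omega_n,\delta_n$ when $v=v_n$.

Make the linear Miura transformation which diagonalises the linear parts of the flows. By \eqref{Om}, the linear part of $U$ involves every field. So the linear part of \eqref{KP} gives $4\omega_1\omega_3=\omega_1^4+3\omega_2^2$. Put
\[
z=\tfrac12\left(\omega_2/\omega_1+\omega_1\right),\qquad\bar z(\xi)=z(\bar\xi)\,.
\]
Then $\omega_n=z^n-\bar z^n$ for $n=1,2,3$. The function $z$ is regular, with non-zero derivative at each $o_i$, and the values $z(o_i)=p_i$ are distinct. Writing $z_l=z(\xi_l)$, define $\Phi\in\mathcal F$ by
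\[
\Phi_1=1\,,\qquad\Phi_n=\prod_{l=1}^{n-1}\frac1{\bar z_l-z_{l+1}}\,.
\]

\begin{lem}\label{q}
There is an injective continuous homomorphism $Q$, from the algebra of scalar series in the $u^i_n$ without constant term to $\mathcal F^{\rm s}$, such that for all $v$
\[
QD_v=\delta_vQ\,,\qquad Q(\Omega_{v_1v})=\sym(\delta_v\Phi)\,.
\]
\end{lem}

\begin{proof}
Put $Q(u^i_n)=\delta_x^nQ(u^i)$. Choose $Q(u^i)_1$ to be supported on the $i$-th disc, and such that $Q(U)_1=\omega_1$. In degree $n\geq2$ the equation $QD_{v_*}u^i=\delta_{v_*}Qu^i$ expresses
\[
\Bigl(\sum_l\omega_{v_*}(\xi_l)-\omega_{v_*}(i,k_1+\cdots+k_n)\Bigr)\,Q(u^i)_n
\]
through lower components. The factor is non-zero, because its cubic part is. This defines $Q$. Infinite sums converge, since the denominators in each degree are bounded. The map $Q$ is injective, since the lowest component of $Q(K)$ is the symbol of the lowest-degree part of $K$, multiplied by non-zero functions.

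For any $v$, the map $QD_v-\delta_vQ$ intertwines $D_{v_*}$ and $\delta_{v_*}$, and its values on the $u^i$ vanish in degree one. The lowest non-zero component among these values would be annihilated by the factor above. So $QD_v=\delta_vQ$.

For independent parameters $z_a,\bar z_a,c_a$, the function
\[
\tau=\det\Bigl(\delta_{ab}+\frac{c_ae^{\vartheta_a}}{z_b-\bar z_a}\Bigr)\,,\qquad\vartheta_a=\sum_nt_n(z_a^n-\bar z_a^n)\,,
\]
is the multi-soliton tau-function of KP. Expanding $\log\det=\tr\log$ gives
\[
\p_{t_1}\log\tau=\sum_n\sum_{a_1,\ldots,a_n}\Phi_n(a_1,\ldots,a_n)\prod_lc_{a_l}e^{\vartheta_{a_l}}\,.
\]
Hence $\sym(\delta_1\Phi)$ satisfies \eqref{KP}, with $\delta_n$ in place of $D_n$. So does $Q(U)$, and the two have the same first component. In degree $n\geq2$ the operator $4\delta_1\delta_3-\delta_1^4-3\delta_2^2$ is multiplication by a function whose restriction to $k_3=\cdots=k_n=0$ is $-12\prod_{a,b\leq2}(z_a-\bar z_b)\neq0$. By induction on $n$, $Q(U)=\sym(\delta_1\Phi)$. The lemma follows, because $D_1\Omega_{v_1v}=D_vU$ and $\delta_1$ is injective.
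\end{proof}

Let $e_i$ be the primary flow whose velocities at $o$ form the $i$-th unit vector, and put $\widehat u^{\,i}=\delta_{e_i}\Phi$.

\begin{lem}\label{free}
The elements $\delta_x^n\widehat u^{\,i}$ freely generate a complete associative subalgebra $\mathcal R\subset\mathcal F$, and $\mathcal R$ is preserved by every $\delta_v$.
\end{lem}

\begin{proof}
We define $\mathcal R$ by residue conditions and then find its generators. For $0\leq s\leq n$ put
\[
\Delta_s(y)=\frac1{\bar z_s-y}+\frac1{y-z_{s+1}}\,,
\]
omitting the first term if $s=0$ and the second if $s=n$. Let $\mathcal R$ consist of those $F$ for which every $F_n/\Phi_n$ is regular and
\begin{equation}\label{res}
\begin{aligned}
F_{n+1}(\ldots,\xi_s,o_i,\xi_{s+1},\ldots)&=\Delta_s(p_i)\,F_n\,,\\
\bigl(\bar z(\eta)-z(\eta')\bigr)F_{n+2}(\ldots,\xi_s,\eta,\eta',\xi_{s+1},\ldots)\Big|_{\eta'=\bar\eta}&=\Delta_s\bigl(z(\eta)\bigr)\,F_n
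\end{aligned}
\end{equation}
for all $n\geq0$, all $s$ and all $i$. Here $F_n=F_n(\xi_1,\ldots,\xi_n)$ and $F_0=0$.

Since $\omega_v$ is odd, $\delta_v$ preserves these conditions. The identity
\[
\frac1{(a-y)(y-b)}=\Bigl(\frac1{a-y}+\frac1{y-b}\Bigr)\frac1{a-b}
\]
shows that $\Phi$ satisfies \eqref{res} for $n\geq1$. So $\delta_v\Phi$ satisfies \eqref{res} for $n\geq1$, and by oddness also for $n=0$. Thus $\widehat u^{\,i}\in\mathcal R$.

The set $\mathcal R$ is closed under products. Indeed, $(FG)_n$ is a sum over the cuts of the word $\xi_1\cdots\xi_n$. A cut at a position other than $s$ corresponds to one cut of the longer word in \eqref{res}, and this gives the factor $\Delta_s$. The cut at $s$ corresponds to the cuts just after and just before the inserted letters, and these give the two terms of $\Delta_s$. The cut between $\eta$ and $\eta'$ has no pole at $\eta'=\bar\eta$.

Now let $F_n$ be the lowest non-zero component of some $F\in\mathcal R$. The factor $\bar z_l-z_{l+1}$ is a unit times $k_l+k_{l+1}$ if $\xi_l$ and $\xi_{l+1}$ lie on the same disc, and is a unit otherwise. So the second condition in \eqref{res} shows that $F_n$ is regular, and the first that it is divisible by $k_1\cdots k_n$. On the other hand, the lowest component of the monomial $(\delta_x^{d_1}\widehat u^{\,i_1})\cdots(\delta_x^{d_n}\widehat u^{\,i_n})$ is $\prod_lk_l^{d_l}\omega_{e_{i_l}}(\xi_l)$. Since $\omega_{e_i}(j,k)=\delta_{ij}k+O(k^3)$, these functions form a topological basis of the regular functions divisible by $k_1\cdots k_n$. Subtracting degree by degree expresses $F$ uniquely as a series in such monomials.
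\end{proof}

\begin{prop}\label{ass}
The Dubrovin--Zhang hierarchy of $\M$ has an $\A$-valued version for every associative $\A$, given by series which do not depend on $\A$.
\end{prop}

\begin{proof}
By \eqref{Om} and Lemma \ref{inv}(b) we may take $u^i=\Omega_{v_1e_i}$ as the fields. Then $Q(u^i)=\sym\widehat u^{\,i}$. By Lemma \ref{free} there are unique series $\widehat K^i_v$ in associative, non-commuting variables with $\delta_v\widehat u^{\,i}=\widehat K^i_v(\widehat u)$. The derivations $\delta_v$ commute and $\mathcal R$ is free, so these flows commute on every associative algebra. Applying $\sym$ gives $Q(D_vu^i)=Q(\widehat K^i_v(u))$ for scalar fields $u$. As $Q$ is injective, condition (i) of Definition \ref{version} holds.
\end{proof}

\subsection{The classification}

\begin{thm}\label{main}
The Dubrovin--Zhang hierarchy of an irreducible semisimple Frobenius manifold $\M$ has an $\A$-valued version if and only if some mutation of $\A$ lies in $\mathcal V(\M)$.
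\end{thm}

\begin{proof}
Necessity is Theorem \ref{nec} and Example \ref{DZ} if $m\geq2$, and Lemma A of the Appendix if $m=1$. For sufficiency, Lemma \ref{inv} allows us to assume that $\A$ itself lies in $\mathcal V(\M)$, and to replace $\M$ by a Legendre transform. For commutative associative $\A$ one substitutes $\A$-valued fields into the scalar flows, as in \cite{SZ}. The other cases are Propositions \ref{ds} and \ref{ass}.
\end{proof}

\begin{cor}
The Dubrovin--Zhang hierarchy of $\M$ has a version with values in
\begin{itemize}
\item[{\sl (i)}] the $N\times N$ matrices, for a given $N\geq2$, if and only if $\M$ is rational;
\item[{\sl (ii)}] the octonions if and only if $\M$ is of type $A_1$ or $A_2$;
\item[{\sl (iii)}] a given unital Jordan algebra which is not associative if and only if $m=1$.
\end{itemize}
\end{cor}

\begin{proof}
In each case $\circ$ is a Jordan product which is not associative. The octonions satisfy $X=W\not\equiv0$, and an associative $\A_\kappa$ requires $X=\kappa^2W$. Since $\kappa=\pm1$ gives the octonions or their opposite, no mutation of the octonions is associative. A commutative algebra is its own only mutation.
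\end{proof}

\begin{ex}
The spectrum of $\M$ is the set of eigenvalues of the matrix $\bigl((r^j-r^i)\gamma_{ij}\bigr)$. For a Hurwitz space with poles of orders $n_0,\ldots,n_s$ it consists of the numbers $l/n_a-\frac12$, $0<l<n_a$, and of $\pm\frac12$, each taken $s$ times \cite{Du}. A manifold of charge $d$ is irreducible whenever $-d/2$ is a simple eigenvalue, since each factor of a product contributes this eigenvalue.

{\bf Case 1}. Let $\M$ be the orbit space of an irreducible Coxeter group with exponents $m_a$ and Coxeter number $h$. Its spectrum $\{m_a/h-\frac12\}$ does not contain $\pm\frac12$. If $\M$ is rational, then $s=0$, so $h=m+1$ and the exponents are $1,\ldots,m$. The group is then $A_m$. In particular the Drinfeld--Sokolov hierarchies of types $D_m$ $(m\geq4)$, $E_6$, $E_7$ and $E_8$ have no version even for $2\times2$ matrices.

{\bf Case 2}. Let $\M$ be the quantum cohomology, assumed convergent and semisimple, of a smooth projective variety of dimension $d\geq2$. The spectrum contains $-d/2<-\frac12$, so $\M$ is not rational. An $\A$-valued version exists only if $\circ$ is associative.
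\end{ex}

\section{Conclusions}

Unless the symmetrised product is associative, an algebra-valued hierarchy carries a rational spectral curve. The curve is cut out by the first equation in \eqref{pi}, and it appears although no Lax pair was assumed. This accounts for the special position of the reductions of KP among matrix equations.

The results concern the commutativity of the flows. No Hamiltonian structure was needed for the obstructions, and none has been constructed for the flows of Proposition \ref{ass}, which are in general formal series. It would be natural to look for bi-Hamiltonian structures for them when $\A$ has a trace form.

Three situations lie outside the classification. The unity of $\A$ was used to form a scalar background, so algebras without one, such as general Novikov algebras, are not covered. Only invertible changes of variables were allowed. So there is no conflict with the Jordan nonlinear Schr\"odinger equations, whose scalar fields are related to those of the Dubrovin--Zhang hierarchy by a non-invertible substitution. Finally, $\M$ was assumed to be semisimple, which is what separates the branches of the dispersion relation.

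\section*{Appendix}

For $m=1$ the hierarchy is KdV. The following is Svinolupov's theorem \cite{Sv}, extended to the arbitrary series allowed in Definition \ref{version}. The proof uses the symbolic method, as in \cite{OW}.

\begin{lemA}
If the KdV hierarchy has an $\A$-valued version, then $\A_0$ is a Jordan algebra.
\end{lemA}

\begin{proof}
Give $u_n$ weight $n+2$. The part of lowest weight in the version of $u_t=u_3+uu_1$ is
\begin{equation*}
u_t=u_3+u\cdot u_1\,,\qquad a\cdot b=a\circ b+\kappa\,a\times b\,,\tag{$*$}
\end{equation*}
for some $\kappa$. In the version of the fifth-order flow, take the part of lowest weight which does not vanish on $\A$. It commutes with $(*)$, so its terms of lowest degree $n$ commute with $u_t=u_3$. This forces $n=1$, since $(\sum k_l)^3\neq\sum k_l^3$ for $n\geq2$. So $(*)$ has a symmetry of weight $7$, consisting of $u_5$ and of quadratic and cubic terms.

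The symbol of a term is obtained by substituting $u=\sum a_le^{k_lx}$ and taking the multilinear part. The quadratic term of $(*)$ has symbol
\[
Q_{12}=Q(k_1,a_1;k_2,a_2)=k_2\,a_1\cdot a_2+k_1\,a_2\cdot a_1\,.
\]
Commutativity in degree two shows that the quadratic term of the symmetry has symbol $\frac53g(k_1,k_2)\,Q_{12}$, where $g=k_1^2+k_1k_2+k_2^2$. We have
\[
g(k_1+k_2,k_3)-g(k_1,k_2)=(k_1+k_3)(k_2+k_3)
\]
and $(k_1+k_2+k_3)^3-\sum k_l^3=3\prod_{j<l}(k_j+k_l)$. Commutativity in degree three then gives the symbol of the cubic term as
\[
\frac59\sum_{\rm cyclic}\frac{Q(k_1+k_2,Q_{12};k_3,a_3)}{k_1+k_2}\,.
\]
This must be a polynomial. Its residue at $k_1+k_2=0$, with $a_3=1$, gives $\kappa\,a_1\times a_2=0$. Hence $a\cdot b=a\circ b$, and the cubic term is a non-zero multiple of
\[
\bigl(u\circ(u\circ u)\bigr)_x=(L_{u\circ u}+2L_u^2)\,u_x\,.
\]
Commutativity in degree four says that this flow commutes with $u_t=L_uu_x$. The coefficient of $u_{xx}$ gives $[L_u,L_{u\circ u}]=0$, which is the Jordan identity.
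\end{proof}

\end{document}
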